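\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{{\bf r}}
\newcommand{\done}{\hfill$\blacksquare$\bigskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Linear equations in smooth subsets of $\F_p$:\\
the sharp count, and slower Fourier decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $N$ be a prime, let $a_1,\dots,a_d$ be non-zero integers with sum $0$, and let
$f:\Z_N\to[0,1]$ have mean $\theta$. We study the average of $f(x_1)\cdots f(x_d)$
over the solutions of
$$
a_1x_1+\cdots+a_dx_d\ \equiv\ 0\pmod N.
$$
Croot proved, for $k$ in a certain range, that this average is at least about
$\theta^dk^{-2(d-2)}$ when the Fourier coefficients of $f$ after the $k$ largest
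carry a little less than a proportion $k^{-4(d-2)}$ of the total sum of squares.

We show that a tail of size $c_d\theta^4/k$ is enough, for every $k$, and that the
average is then $\gg_d\theta^dk^{-(d-2)}$. The exponent $d-2$ is best possible. We
then pass below the threshold $1/k$. For every $d$, the average is at least a fixed
power of $1/k$ as soon as the $j$th largest coefficient is at most $j^{-2/3-\eps}$
for $j$ between $k$ and a power of $k$. Here $2/3+\eps$ cannot be replaced by
$1/2$; the exponents in between are left open. We also obtain polynomial bounds
for all translation-invariant systems, such as long progressions.

The proofs start from the solutions with $x_1=\cdots=x_d$ and set the variables
free one at a time. Each step is governed by a non-negative matrix that is close to
one of low rank. When the decay is slow, the first step needs a different argument,
in which the Fourier expansion of the diagonal count is cut into twisted copies of
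the count we want.
\end{abstract}

\section{Introduction}

Throughout, $N$ is an odd prime, $\Z_N:=\Z/N\Z$, $e(x):=e^{2\pi ix/N}$, and $\E$
denotes an average. We consider functions
$$
f\ :\ \Z_N\ \to\ [0,1],\qquad \E f\ =\ \theta\ >\ 0.
$$
Fix $d\geq3$ and non-zero integers $a_1,\dots,a_d$ with
$$
a_1+\cdots+a_d\ =\ 0,\qquad |a_1|+\cdots+|a_d|\ <\ N,
$$
and put
$$
\Lambda(f)\ :=\ N^{-(d-1)}\sum_{a_1x_1+\cdots+a_dx_d\equiv0}f(x_1)\cdots f(x_d).
$$
By Behrend's construction \cite{behrend}, $\Lambda(f)$ can be smaller than any
fixed power of $\theta$. Our subject is how much decay of the Fourier coefficients
prevents this, when nothing is known about where the large coefficients lie.

We use the normalized transform $\hat f(r):=\E_xf(x)e(-rx)$. List the numbers
$|\hat f(r)|$ as
$$
\theta\ =\ \lambda_1\ \geq\ \lambda_2\ \geq\ \cdots\ \geq\ \lambda_N,
$$
let $\lambda_j:=0$ for $j>N$, and define the tail $\tau_k\geq0$ by
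$$
\tau_k^2\ :=\ \sum_{j>k}\lambda_j^2\ \leq\ \E f^2\ \leq\ \theta.
$$

In this notation, the main theorem of Croot \cite{croot} says the following. Let
$0<\eps<1$ and let $N$ be large. If
\begin{equation}\label{croot_hyp}
1000^{d/\eps}\theta^{-1/(\eps d)}\log N\leq k\leq N^{1/11}
\quad{\rm and}\quad
\tau_{k-1}^2<k^{-(4+10\eps)(d-2)}\,\E f^2,
\end{equation}
then
\begin{equation}\label{croot_con}
\Lambda(f)\ >\ 10^{-1}4^{-d}k^{-2(d-2)-2\eps(d-3/2)}\theta^d.
\end{equation}

Here is our main result.

\begin{theorem}\label{main}
Let $f:\Z_N\to[0,1]$ have mean $\theta>0$, and let $k\geq1$ be an integer.

\medskip\noindent{\rm(a)} If $\tau_k^2\leq\theta^4/(2^{12}d^4k)$, then
$$
\Lambda(f)\ \geq\ \frac{\theta^d}{8\,(64d^2k)^{d-2}}.
$$

\noindent{\rm(b)} Let $0<\eps\leq1/3$ and $C:=2(d+12)18^{d-3}$. If
$k\geq10/(\eps\theta)$ and
$$
\lambda_j\ \leq\ j^{-2/3-\eps}\qquad{\rm for\ all\ }k\leq j\leq k^{C/\eps},
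$$
then
$$
\Lambda(f)\ \geq\ k^{-C/\eps}.
$$

\noindent{\rm(c)} If $d=3$ and $\tau_k^2\leq\theta^3k^{-2/3}/20$, then
$\Lambda(f)\geq\theta^3/(5k^2)$.
\end{theorem}

Constant functions show that the power of $\theta$ in the conclusion of (a) is the
right one. The next theorem shows that the power of $k$ is also right, even for
functions with no tail at all, and even if we give up any fixed power of $\theta$.

\begin{theorem}\label{sharp}
Suppose that $a_1,\dots,a_{d-1}>0$. There is a constant $C_0$, depending only on the
$a_i$, such that whenever $C_0\leq k\leq N$ some $f:\Z_N\to[0,1]$ satisfies
$$
\tau_k=0,\qquad\theta\geq\exp(-C_0\sqrt{\log k}),\qquad
\Lambda(f)\leq C_0\Bigl(\frac{\log k}{k}\Bigr)^{d-2}.
$$
\end{theorem}

Part of the method applies to systems of equations. For a subspace $V$ of $\Z_N^d$
write
$$
\Lambda_V(f)\ :=\ \E_{{\bf x}\in V}f(x_1)\cdots f(x_d).
$$

\begin{theorem}\label{systems}
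Let $d\geq3$, let $V\subseteq\Z_N^d$ be a subspace containing $(1,\dots,1)$, and let
$0<\eps\leq1/d$. If $f:\Z_N\to[0,\infty)$ has mean $\theta>0$ and
$$
\lambda_j\ \leq\ K\theta j^{-(1-1/d)-\eps}\qquad{\rm for\ all\ }j,
$$
then
$$
\Lambda_V(f)\ \geq\ \theta^d\Bigl(\frac{\eps}{10K}\Bigr)^{d(d-1)/(2\eps)}.
$$
In particular, taking $\eps=1/d$,
\begin{equation}\label{wiener}
\sum_r|\hat f(r)|\leq K\theta\quad\Longrightarrow\quad
\Lambda_V(f)\geq\theta^d(10dK)^{-d^2(d-1)/2}.
\end{equation}
\end{theorem}

\noindent{\bf Remark 1.} Part (a) contains Croot's theorem. Under (\ref{croot_hyp})
we have $k\geq1000^d$ and $\theta^3\geq k^{-3\eps d}\geq k^{-10\eps(d-2)}$. Hence
$\tau_k^2\leq\theta^4k^{-4(d-2)}$, which is more than (a) asks for. Since
$k\geq64d^2$, the conclusion of (a) implies (\ref{croot_con}).
\bigskip

\noindent{\bf Remark 2.} Since $j\lambda_{2j}^2\leq\tau_j^2$, a tail
$\tau_j^2\ll j^{-\beta}$ gives $\lambda_j\ll j^{-(1+\beta)/2}$. Ignoring powers of
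$\theta$, Croot's theorem needs $\beta>4(d-2)$, part (a) needs $\beta=1$, and part
(c) needs $\beta=2/3$, each at a single index. Part (b) needs only $\beta>1/3$,
but over a range of indices. It assumes nothing about the coefficients beyond that
range, so the tail need not be small at all.

One would like to have a polynomial bound under the hypothesis
$\lambda_j\leq j^{-\alpha}$ for every $\alpha>1/2$. This would be the whole range:
Parseval gives $\lambda_j\leq j^{-1/2}$ for every $f$, so Theorem \ref{sharp} rules
out $\alpha=1/2$. We have not been able to decide the cases $1/2<\alpha\leq2/3$. We
also make no claim that the exponents of $k$ in the conclusions of (b) and (c) are
optimal.
\bigskip

\noindent{\bf Remark 3.} Since \cite{croot} appeared, bounds of the shape
$\Lambda(f)\geq\exp(-O(\log^{O(1)}(2/\theta)))$ have been proved with no smoothness
assumption. For three-term progressions this is due to Kelley and Meka \cite{km},
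with improvements by Bloom and Sisask \cite{bs} and Raghavan \cite{raghavan}. For
longer equations see Ko\'sciuszko \cite{kos}, and for quasipolynomial density
bounds for longer progressions see the preprint \cite{openai}. Such bounds are
better than ours when $k$ is very large compared with $1/\theta$. When $k$ is a
fixed power of $1/\theta$, our bounds are polynomial in $\theta$, and by Behrend's
example no bound in terms of the density alone can achieve this. We know of no
published improvement of (\ref{croot_con}) in that range.
\bigskip

\noindent{\bf Remark 4.} Several ingredients come from earlier work. The study of
this kind of smoothness began in $\F_p^n$ with Croot \cite{decay}. The device of
bounding a count from below by its twists by characters (Lemma \ref{twist}) is used
by Croot in \cite{several}. That a progression-free set makes a matrix of low rank
diagonal is the starting point of Croot, Lev and Pach \cite{clp} and of Ellenberg
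and Gijswijt \cite{eg}, and bounding a rank by means of a trace is standard; see
Alon \cite{alon}. The exponent $2/3$ also occurs in the theorem of \L aba and
Pramanik \cite{lp} on fractal measures, where decay is measured against the size of
the frequency and there is a further hypothesis on the dimension.
\bigskip

Before the proofs we return to the two families of examples considered in
\cite{croot}.

\section{Examples to which the theorems apply}

\subsection{Sumsets and their intersections}

The hypothesis (\ref{croot_hyp}) was checked in \cite{croot} for six-fold sumsets.
Two summands are now enough. For $A,B\subseteq\Z_N$, the function
$1_A*1_B(x):=\E_y1_A(y)1_B(x-y)$ is supported on $A+B$, and by Cauchy--Schwarz and
Parseval the moduli of its Fourier coefficients sum to at most $1$. This last
property is preserved by products. So, if
$$
f\ =\ (1_{A_1}*1_{B_1})\cdots(1_{A_m}*1_{B_m})
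$$
has mean $\theta>0$, then (\ref{wiener}) gives
$\Lambda_V(f)\geq(\theta/(10d))^{d^3/2}$, whatever the value of $m$.

Let $V$ be the space of $d$-term progressions, with $N>d$. The trivial progressions
contribute at most $1/N$ to $\Lambda_V(f)$. Hence $\bigcap_i(A_i+B_i)$ contains a
non-trivial $d$-term progression once $\theta>10dN^{-2/d^3}$. For a single sumset,
results of this type have an elementary proof; see \cite{crs}.

\subsection{Pseudoprimes}

Let $R=N^\delta$ with $0<\delta\leq d^{-3}$. Take real weights with $w_1=1$ and
$|w_q|\leq1$, and put
$$
f(n)\ :=\ \Bigl(\sum_{q|n,\ q\leq R}w_q\Bigr)^2\qquad(1\leq n\leq N/2),
$$
with $f=0$ elsewhere on $\Z_N$. The primes show that $\theta\gg1/\log N$. Expanding
the square writes $f$ as a combination, with coefficients in $[-1,1]$, of at most
$R^2$ indicator functions of progressions. Hence $\sum_r|\hat f(r)|\ll R^2\log N$.

For $d$-term progressions, (\ref{wiener}) now gives
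$\Lambda_V(f)\geq N^{-\delta d^2(d-1)-o(1)}$. For large $N$ this exceeds the
contribution of the trivial progressions, which is at most $R^{2d}/N$. Far more is
known about the usual sieve weights \cite{gt}. The point of the example is that the
smoothing of $f$ carried out in \cite{croot} is no longer needed.

\section{Proof of Theorem \ref{main}}

Let $S_k$ be the set of frequencies of the $k$ largest coefficients, with
$S_k=\Z_N$ for $k\geq N$. We break ties so that $0$ comes first and $r$ is next to
$-r$. Thus $S_k=-S_k$ when $k$ is odd.

\subsection{Setting the variables free one at a time}

\subsubsection{The functions $R_j$}

Reorder the $a_i$ so that the positive ones come first, and put
$s_j:=a_1+\cdots+a_j$. Then $0<s_j<N$ for $1\leq j\leq d-1$, so these $s_j$ and all
the $a_i$ are invertible modulo $N$. For $1\leq j\leq d-1$ define
$$
\nu_j(u)\ :=\ N^{-(j-1)}\sum_{a_1x_1+\cdots+a_jx_j\equiv u}f(x_1)\cdots f(x_j),
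\qquad R_j(x)\ :=\ \nu_j(s_jx).
$$
So $R_j(x)$ is a weighted count of the solutions in which
$x_{j+1}=\cdots=x_d=x$. We have $0\leq R_j\leq1$ and
\begin{equation}\label{nuhat}
\hat\nu_j(r)\ =\ \hat f(a_1r)\cdots\hat f(a_jr).
\end{equation}
Let $\mu$ be the probability measure that gives $x$ the mass $f(x)/(\theta N)$. As
$s_{d-1}=-a_d$, we have
\begin{equation}\label{ends}
R_1\ =\ f,\qquad\Lambda(f)\ =\ \theta\int R_{d-1}\,d\mu.
\end{equation}

For $1\leq j\leq d-2$, the functions $R_j$ and $R_{j+1}$ are linked by the
non-negative kernel
\begin{equation}\label{kernel}
T(x,y)\ :=\ \nu_j(s_{j+1}x-a_{j+1}y)\ =\
\sum_r\hat\nu_j(r)\,e(rs_{j+1}x)\,e(-ra_{j+1}y).
\end{equation}
Indeed, since $\nu_{j+1}(u)=\E_yf(y)\nu_j(u-a_{j+1}y)$,
\begin{equation}\label{diagrow}
T(x,x)\ =\ R_j(x),\qquad\int T(x,y)\,d\mu(y)\ =\ R_{j+1}(x)/\theta.
\end{equation}

\subsubsection{Functions with no tail}

The case $\tau_k=0$ is not needed later, but it shows where the exponent $d-2$
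comes from. On the support of $f$ every $R_j$ is positive, and
$\theta T(x,y)\mu(\{y\})/R_{j+1}(x)$ is a stochastic matrix of rank at most $k$. Its
eigenvalues lie in the unit disc, so its trace is at most $k$. That is,
$$
\int R_j/R_{j+1}\ d\mu\ \leq\ k/\theta.
$$
Also $\int1/R_1\,d\mu\leq1/\theta$. Applying Jensen's inequality to each of these
and adding, we get $\int\log R_{d-1}\,d\mu\geq\log(\theta^{d-1}k^{-(d-2)})$. One
more use of Jensen's inequality gives
$$
\Lambda(f)\ \geq\ \theta^dk^{-(d-2)}.
$$

\subsubsection{Non-negative kernels that are nearly of low rank}

The following form of the trace argument tolerates an error.

\begin{lemma}\label{rank}
Let $\mu$ be a probability measure on a finite set, and let $T=T_0+T_1$ be a
non-negative kernel on that set. Suppose that $T_0$ has rank at most $n$, and that
the integral operator on $L^2(\mu)$ with kernel $T_1$ has norm at most $\eta$. For
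$\rho,t>0$ let
$$
B\ :=\ \Bigl\{x\ :\ {\rm Re}\,T_0(x,x)\geq\rho,\ \ \int T(x,y)\,d\mu(y)\leq t\Bigr\}.
$$
Then $\mu(B)\leq2n(2t+\eta)/\rho$.
\end{lemma}

\noindent{\bf Proof of the Lemma.} The integral of $T$ over $B\times B$ is at most
$t\mu(B)$. By Markov's inequality, the set
$$
B'\ :=\ \Bigl\{y\in B\ :\ \int_BT(x,y)\,d\mu(x)\leq2t\Bigr\}
$$
has $\mu(B')\geq\mu(B)/2$. On $B'\times B'$ all row and column integrals of $T$ are
at most $2t$. By Schur's test, $T$ has norm at most $2t$ on $L^2(B',\mu)$.

So, on this space, $T_0$ has norm at most $2t+\eta$ and rank at most $n$, and its
trace has modulus at most $n(2t+\eta)$. The trace is $\int_{B'}T_0(x,x)\,d\mu(x)$,
whose real part is at least $\rho\mu(B)/2$. \done

\subsubsection{From $R_j$ to $R_{j+1}$}

\begin{lemma}\label{step}
Let $1\leq j\leq d-2$, let $m\geq1$ be an integer, and write
$\lambda:=\lambda_{m+1}$. For all $\rho,\rho'>0$,
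$$
\mu\{R_j\geq\rho,\ R_{j+1}\leq\rho'\}\ \leq\
\frac{4jm(2\rho'+\lambda^j)}{\theta\rho}\ +\
\frac{4\lambda^{2j-2}\tau_m^2}{\theta\rho^2},
$$
where $\lambda^0=1$.
\end{lemma}

\noindent{\bf Proof of the Lemma.} Let $\Gamma$ be the set of $r$ such that
$a_ir\in S_m$ for some $i\leq j$. Let $T_0$ be the part of the sum (\ref{kernel})
with $r\in\Gamma$, and let $T_1$ be the rest. The rank of $T_0$ is at most
$|\Gamma|\leq jm$. By (\ref{nuhat}),
$$
\max_{r\notin\Gamma}|\hat\nu_j(r)|\ \leq\ \lambda^j,\qquad
\sum_{r\notin\Gamma}|\hat\nu_j(r)|^2\ \leq\ \lambda^{2j-2}\tau_m^2.
$$

Let $u,v$ be unit vectors in $L^2(\mu)$. Since $f\leq1$, both $\E|fu|^2$ and
$\E|fv|^2$ are at most $\theta$. By Cauchy--Schwarz and Parseval,
\begin{align*}
&\Bigl|\iint T_1(x,y)u(x)v(y)\,d\mu(x)\,d\mu(y)\Bigr|\\
&\qquad=\ \theta^{-2}\Bigl|\sum_{r\notin\Gamma}\hat\nu_j(r)\,
\widehat{fu}(-s_{j+1}r)\,\widehat{fv}(a_{j+1}r)\Bigr|\ \leq\ \lambda^j/\theta.
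\end{align*}
So $T_1$ has norm at most $\lambda^j/\theta$.

On the diagonal, $T_1(x,x)=\sum_{r\notin\Gamma}\hat\nu_j(r)e(rs_jx)$, and therefore
$$
\int|T_1(x,x)|^2\,d\mu(x)\ \leq\ \lambda^{2j-2}\tau_m^2/\theta.
$$
By Chebyshev's inequality, the $x$ with $|T_1(x,x)|>\rho/2$ have measure at most the
second term in the lemma. By (\ref{diagrow}), every other $x$ with $R_j(x)\geq\rho$
and $R_{j+1}(x)\leq\rho'$ satisfies
$$
{\rm Re}\,T_0(x,x)\ \geq\ \rho/2,\qquad\int T(x,y)\,d\mu(y)\ \leq\ \rho'/\theta.
$$
Lemma \ref{rank} bounds the measure of these $x$ by the first term. \done

\subsection{Proof of part (a)}

Put $A:=64d^2$, so that the hypothesis reads $\tau_k^2\leq\theta^4/(A^2k)$. Take
$m:=2k$. Then
$$
\lambda\ =\ \lambda_{2k+1}\ \leq\ \tau_k/\sqrt k\ \leq\ \theta^2/(Ak),\qquad
\tau_m^2\ \leq\ \theta^4/A^2.
$$
Define
$$
\rho_j\ :=\ \frac\theta2\Bigl(\frac\theta{Ak}\Bigr)^{j-1}.
$$
We have $\lambda^j\leq2\rho_{j+1}$ and $\lambda^{j-1}\leq2\rho_j/\theta$ for
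$j\geq1$. So Lemma \ref{step} gives
$$
\mu\{R_j\geq\rho_j,\ R_{j+1}\leq\rho_{j+1}\}\ \leq\ \frac{32j}A+\frac{16}{A^2}.
$$
The sum of these bounds over $1\leq j\leq d-2$ is at most $16d^2/A=1/4$. Also,
$\mu\{R_1<\rho_1\}=\mu\{f<\theta/2\}\leq1/2$. Hence $R_{d-1}\geq\rho_{d-1}$ on a set
of measure at least $1/4$, and (\ref{ends}) gives
$$
\Lambda(f)\ \geq\ \theta\rho_{d-1}/4\ =\ \theta^d(Ak)^{-(d-2)}/8.
$$
\done

\subsection{Twisted counts}

Lemma \ref{step} is useful when $m\lambda_{m+1}^j$ is small. For $j\geq2$ any decay
exponent above $1/2$ achieves this, but for $j=1$ the exponent must be at least $1$.
We now set up a replacement for that first step.

Let $V\subseteq\Z_N^d$ be a subspace containing $(1,\dots,1)$. Its orthogonal
complement $V^\perp$ lies in the hyperplane
$$
H\ :=\ \{\rr\in\Z_N^d\ :\ r_1+\cdots+r_d=0\},
$$
so $H$ is a union of cosets of $V^\perp$. Write
$F(\rr):=\hat f(r_1)\cdots\hat f(r_d)$.

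\begin{lemma}\label{twist}
Let $f\geq0$, let $H_0\subseteq H$, and put $U:=H_0+V^\perp$. Then
$H_0\subseteq U\subseteq H$, and
$$
\Bigl|\sum_{\rr\in U}F(\rr)\Bigr|\ \leq\ |H_0|\,\Lambda_V(f).
$$
\end{lemma}

\noindent{\bf Proof of the Lemma.} For any ${\bf b}\in\Z_N^d$, Fourier inversion
gives
$$
\sum_{\rr\in{\bf b}+V^\perp}F(\rr)\ =\
\E_{{\bf x}\in V}f(x_1)\cdots f(x_d)\,e(-{\bf b}\cdot{\bf x}).
$$
Since $f\geq0$, this has modulus at most $\Lambda_V(f)$. The set $U$ is a disjoint
union of at most $|H_0|$ such cosets. \done

We will also use Young's convolution inequality in the following form. For
non-negative $u_1,\dots,u_d$ on $\Z_N$, with $\|u\|_p:=(\sum_ru(r)^p)^{1/p}$,
\begin{equation}\label{young}
\sum_{\rr\in H}u_1(r_1)\cdots u_d(r_d)\ \leq\ \prod_{i=1}^d\|u_i\|_{d/(d-1)}.
\end{equation}

In the rest of this section, Lemma \ref{twist} and (\ref{young}) are applied in
three variables, with
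$$
V\ :=\ \{{\bf x}\in\Z_N^3\ :\ a_1x_1+a_2x_2=s_2x_3\},\qquad
\Lambda_V(f)\ =\ \theta\int R_2\,d\mu.
$$
Here $V^\perp$ is spanned by $(a_1,a_2,-s_2)$. So, as $\rr$ runs over a coset of
$V^\perp$, each of its coordinates takes every value exactly once.

\subsection{Proof of part (b)}

Note that $k\geq30/\theta\geq30$.

\subsubsection{The first step}

Choose an odd integer $n$ with $k^{5/\eps}\leq n\leq2k^{5/\eps}$. Since $C\geq30$,
the hypothesis covers all $j$ with $k\leq j\leq n^4$. Put $S:=S_n$ and
$S':=S_{n^4}$, and let
$$
g(x)\ :=\ \sum_{r\in S}\hat f(r)e(rx),\qquad
H_0\ :=\ \{\rr\in H\ :\ r_1,r_2\in S\}.
$$
Then $|H_0|\leq n^2$. The function $g$ is real, and
$\E fg=\sum_{r\in S}|\hat f(r)|^2\geq\theta^2$. By Cauchy--Schwarz,
\begin{equation}\label{mainterm}
\sum_{\rr\in H_0}F(\rr)\ =\ \E g^2f\ \geq\ (\E fg)^2/\theta\ \geq\ \theta^3.
\end{equation}
The other triples of $U=H_0+V^\perp$ are of two kinds.

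First consider those with a coordinate outside $S'$. The corresponding coefficient
has modulus at most $\lambda_{n^4}\leq n^{-8/3}$. On each coset of $V^\perp$ we apply
Cauchy--Schwarz to the other two coordinates. As there are at most $n^2$ cosets, and
$n\geq k^{15}$, the sum of $|F(\rr)|$ over these triples is at most
$$
3n^2\cdot n^{-8/3}\theta\ \leq\ 3\theta k^{-10}\ \leq\ \theta^3/4.
$$

The remaining triples have all their coordinates in $S'$, and have $r_1$ or $r_2$
outside $S$. Put $u:=|\hat f|1_{S'}$ and $v:=|\hat f|1_{S'\setminus S}$. We have
$$
\|u\|_{3/2}^{3/2}\ \leq\ k+\sum_{j>k}j^{-1-3\eps/2}\ \leq\ 2k,\qquad
\|v\|_{3/2}^{3/2}\ \leq\ \sum_{j>n}j^{-1-3\eps/2}\ \leq\ \eps^{-1}n^{-3\eps/2}.
$$
Hence $\|u\|_{3/2}\leq k$ and
$\|v\|_{3/2}\leq\eps^{-1}n^{-\eps}\leq\theta k^{-4}/10$. By (\ref{young}), the sum of
$|F(\rr)|$ over these triples is at most
$$
2\|u\|_{3/2}^2\|v\|_{3/2}\ \leq\ \theta k^{-2}/5\ \leq\ \theta^3/4.
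$$

Together with (\ref{mainterm}) and Lemma \ref{twist}, this shows that
$n^2\Lambda_V(f)\geq\theta^3/2$. Therefore
\begin{equation}\label{first}
\int R_2\,d\mu\ \geq\ \theta^2k^{-10/\eps}/8\ \geq\ k^{-11/\eps}.
\end{equation}

\subsubsection{The remaining steps}

Define integers $Q_2:=k^{\lceil11/\eps\rceil+d}$ and $Q_{j+1}:=Q_j^{18}$. For
$2\leq j\leq d-1$ they satisfy
$$
\max(k,100d)\ \leq\ Q_j\ \leq\ k^{C/(2\eps)}.
$$
We show by induction that $\int R_j\,d\mu\geq1/Q_j$ in this range. The case $j=2$
follows from (\ref{first}).

Suppose that it holds for some $2\leq j\leq d-2$, and write $Q:=Q_j$. Since
$R_j\leq1$,
$$
\mu\{R_j\geq1/(2Q)\}\ \geq\ 1/(2Q).
$$
Apply Lemma \ref{step} with $m=Q^{12}$, $\rho=1/(2Q)$ and $\rho'=Q^{-16}$. As
$k\leq m\leq Q_{j+1}$, the hypothesis gives $\lambda\leq\lambda_m\leq Q^{-8}$. Because
$j\geq2$, both $\lambda^j$ and $\lambda^{2j-2}$ are at most $Q^{-16}$. Using
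$1/\theta\leq Q$ and $\tau_m^2\leq\theta$, we find that
$$
\mu\{R_j\geq\rho,\ R_{j+1}\leq\rho'\}\ \leq\ 24dQ^{-2}+16Q^{-14}\ \leq\ 1/(4Q).
$$
So $R_{j+1}>Q^{-16}$ on a set of measure at least $1/(4Q)$, and
$\int R_{j+1}\,d\mu\geq Q^{-18}$. This completes the induction.

Finally, (\ref{ends}) gives $\Lambda(f)\geq\theta/Q_{d-1}\geq k^{-C/\eps}$. \done

\subsection{Proof of part (c)}

Now $\Lambda(f)=\Lambda_V(f)$. Write $S:=S_k$ and $\tau:=\tau_k$, and split $f=g+h$,
where $g$ is the part of the Fourier series with frequencies in $S$. Then
$$
|g(x)|\ \leq\ \sum_{r\in S}|\hat f(r)|\ \leq\ \sqrt k,\qquad\E|h|^2\ =\ \tau^2.
$$
Let $H_0$ consist of the triples in $H$ with at least two coordinates in $S$. Then
$|H_0|\leq3k^2$, and
$$
\sum_{\rr\in H_0}F(\rr)\ =\ \E(g^3+3g^2h)\ =\ \E f^3-\E(f+2g)h^2.
$$
This has modulus at least $\theta^3-3\sqrt k\,\tau^2$.

By Cauchy--Schwarz, the sum of $|F(\rr)|$ over the triples in $H$ with exactly one
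coordinate in $S$ is at most $3\sqrt k\,\tau^2$. The sum over the triples in
$U=H_0+V^\perp$ with no coordinate in $S$ is at most
$$
\Bigl(\sum_{\rr\in H}|\hat h(r_1)\hat h(r_2)|^2\Bigr)^{1/2}
\Bigl(\sum_{\rr\in U}|\hat h(r_3)|^2\Bigr)^{1/2}
\ \leq\ \tau^2(3k^2\tau^2)^{1/2}\ \leq\ 2k\tau^3.
$$
Lemma \ref{twist} and the hypothesis $\tau^2\leq\theta^3k^{-2/3}/20$ now give
$$
3k^2\Lambda(f)\ \geq\ \theta^3-6\sqrt k\,\tau^2-2k\tau^3\ \geq\ 3\theta^3/5.
$$
\done

\section{Proof of Theorem \ref{sharp}}

We place a narrow trigonometric polynomial at each point of a Behrend set. Put
$a:=a_1+\cdots+a_{d-1}=-a_d$. In this section implied constants depend on the $a_i$.

\subsection{The Behrend set}

For large $M$ there is a set $B\subseteq\{0,\dots,M-1\}$ with
$$
|B|\ \geq\ M\exp(-O(\sqrt{\log M}))
$$
in which $a_1b_1+\cdots+a_db_d=0$ forces $b_1=\cdots=b_d$. We recall the argument of
\cite{behrend}. Let $D:=\lceil\sqrt{\log M}\rceil$ and
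$L:=\lfloor M^{1/D}/a\rfloor$. Consider the integers with $D$ digits in base $aL$,
all of them in $\{0,\dots,L-1\}$. At least $L^D/(DL^2)$ of these have their digit
vectors on a single sphere about the origin, and we let $B$ be this set. No carries
occur on either side of $a_1b_1+\cdots+a_{d-1}b_{d-1}=ab_d$. So the digit vectors
satisfy the same equation, and by strict convexity they are all equal.

\subsection{The function $f$}

Put $n:=8a^2M$ and $\ell:=\lceil d\log M\rceil$, and choose $M$ as large as possible
subject to $2\ell n\leq k$. Then $k/\log k\ll M\leq k$. Let
$$
\varphi(u)\ :=\ \Bigl(\frac{\sin\pi nu}{n\sin\pi u}\Bigr)^{2\ell}.
$$
This is a trigonometric polynomial of degree $\ell(n-1)<N$, so it has at most $k$
frequencies. It satisfies $0\leq\varphi\leq1=\varphi(0)$. No coefficient of a
non-negative function exceeds its mean in modulus, so $\int_0^1\varphi\geq1/k$.
Writing $\|u\|$ for the distance to the nearest integer, we also have
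$$
\varphi(u)\ \leq\ 4^{-\ell}\ \leq\ M^{-d}\qquad{\rm when\ }\|u\|\geq1/n.
$$

Define
$$
f(x):=\frac12\sum_{b\in B}\varphi\Bigl(\frac xN-\frac b{2aM}\Bigr),\qquad
I_b:=\Bigl\{x\in\Z_N:\Bigl\|\frac xN-\frac b{2aM}\Bigr\|<\frac1n\Bigr\}.
$$
The sets $I_b$ are disjoint. So $0\leq f\leq1$ everywhere, and $f\leq M^{1-d}$
outside their union. Moreover $\tau_k=0$, and
$$
\theta\ =\ \frac{|B|}2\int_0^1\varphi\ \geq\ \frac{|B|}{2k}\ \geq\
\exp(-O(\sqrt{\log k})).
$$

\subsection{Counting the solutions}

Suppose that $a_1x_1+\cdots+a_dx_d\equiv0\pmod N$ with each $x_i\in I_{b_i}$. Then
$$
\Bigl\|\frac{a_1b_1+\cdots+a_db_d}{2aM}\Bigr\|\ <\ \frac{2a}n\ =\ \frac1{4aM}.
$$
The numerator on the left is an integer of modulus less than $aM$, so it is zero.
Hence all the $b_i$ are equal. Since $|I_b|\leq2N/n+1\leq N/M$, there are at most
$M(N/M)^{d-1}$ such solutions. Every other solution has weight at most $M^{1-d}$.
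Therefore
$$
\Lambda(f)\ \leq\ M^{2-d}+M^{1-d}\ \ll\ \Bigl(\frac{\log k}k\Bigr)^{d-2}.
$$
\done

\section{Proof of Theorem \ref{systems}}

Taking $j=1$ in the hypothesis shows that $K\geq1$. Put
$$
p\ :=\ d/(d-1),\qquad k\ :=\ \lceil(5K/\eps)^{d/(2\eps)}\rceil.
$$
Let $u:=|\hat f|$, and let $v$ equal $u$ outside $S_k$ and $0$ on $S_k$. Since
$\lambda_j^p\leq(K\theta)^pj^{-1-\eps p}$, we have
$$
\|u\|_p\ \leq\ 2K\theta/\eps,\qquad\|v\|_p\ \leq\ (2K\theta/\eps)k^{-\eps}.
$$

Let $H_0$ be the set of $\rr\in H$ with at most one coordinate outside $S_k$, so that
$|H_0|\leq dk^{d-1}$, and let $U:=H_0+V^\perp$. Every $\rr\in H\setminus U$ has at
least two coordinates outside $S_k$. By (\ref{young}),
$$
\sum_{\rr\in H\setminus U}|F(\rr)|\ \leq\ \binom d2\|u\|_p^{d-2}\|v\|_p^2
\ \leq\ \binom d2\Bigl(\frac25\Bigr)^d\theta^d\ \leq\ \frac{\theta^d}2.
$$
On the other hand, $\sum_{\rr\in H}F(\rr)=\E f^d\geq\theta^d$. So Lemma \ref{twist}
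gives
$$
\Lambda_V(f)\ \geq\ \frac{\theta^d}{2dk^{d-1}}\ \geq\
\frac{\theta^d}{d2^d}\Bigl(\frac\eps{5K}\Bigr)^{d(d-1)/(2\eps)}.
$$
As $\eps\leq1/d$, we have $d2^d\leq2^{d(d-1)/(2\eps)}$, and the stated bound follows.
For (\ref{wiener}), note that $\sum_r|\hat f(r)|\leq K\theta$ implies
$\lambda_j\leq K\theta/j$. \done

\end{document}
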